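\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title[Super reciprocal planes and abelian groups]{Super reciprocal planes and the equivariant homology of representation spheres of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Kriz gave a presentation of the super reciprocal plane of a hyperplane arrangement. It describes localizations of the mod $p$ homology ring of the representation spheres of $(\Z/p)^n$ for odd $p$. We extend this presentation to the ring before localization, and to all finite abelian $p$-groups. For $p=2$, we identify the ring with an explicit subring of a product of polynomial rings over group cohomology. For hyperplane arrangements over any field, we find minimal sets of relations and all multigraded Betti numbers of the unlocalized ring. We also give a closed formula for the integral equivariant homology of every representation sphere of every finite abelian group.
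\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, the Bredon homology groups with constant coefficients
\begin{equation}\label{cone}
\widetilde H^G_*(S^V;\underline{k}),\qquad V \text{ an actual representation},
\end{equation}
form the \emph{positive cone} of the $RO(G)$-graded coefficient ring of $H\underline{k}$. This subring contains the Euler and orientation classes, and it determines the geometric fixed points.

For $G=(\Z/p)^n$ and $k=\Fp$, Holler and I.~Kriz \cite{hk,h} found the Poincar\'e series of \eqref{cone} and a set of ring generators. They also studied the $\Z$-graded rings obtained by inverting Euler classes. For $p=2$, these are coordinate rings of reciprocal planes, whose equations are due to Proudfoot and Speyer \cite{ps}. For $p>2$, they are the graded-commutative rings generated by $1/z_i$ and $dz_i/z_i$ for linear forms $z_i$. The main theorem of S.~Kriz \cite{sk} is a presentation of these \emph{super reciprocal planes}.

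Since then, Hausmann and Schwede \cite{hs} have found a minimal presentation of the whole mod $2$ positive cone of $(\Z/2)^n$. For $(\Z/p)^n$, the mod $p$ positive cone is the twisted cohomology ring of Balmer and Gallauer \cite{bg}, who presented certain of its localizations modulo nilpotents. Ghosh and Kumar \cite{gk} treated $(\Z/p)^2$, and for cyclic groups there are integral calculations \cite{bd,dh,zh}. For general finite groups, S.~Kriz \cite{sk2} computed the geometric fixed points, and G\'omez and Miller \cite{gm} proved that twisted cohomology rings are finitely generated. We know of no general calculation of \eqref{cone} for abelian groups which are neither cyclic nor elementary abelian.

The purpose of this paper is to carry out that calculation. Our main result, Theorem \ref{tring}, determines the mod $p$ positive cone of \emph{every} finite abelian $p$-group as a ring, by generators and relations when $p$ is odd. Two new phenomena occur: Euler classes can be zero divisors, and the ring need not be generated by classes coming from irreducible representations. Theorem \ref{tint} gives the groups \eqref{cone} for $k=\Z$, for all finite abelian $G$ and all real $V$.

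For hyperplane arrangements, we can say more. We give minimal presentations of the super reciprocal plane and of its multihomogeneous version, and we count all higher syzygies of the latter (Theorems \ref{tbetti} and \ref{tmin}). This yields the odd-primary analogue of the theorem of \cite{hs}, and presents the rings of \cite{bg} with their nilpotents. We do not treat virtual representations, and with integer coefficients we determine only the additive structure.

Section \ref{sstate} contains the precise statements. The results on arrangements are proved in Section \ref{salg}, the integral formula in Section \ref{sadd}, and the main theorem in Section \ref{sring}. Section \ref{sgeom} records a consequence for the superscheme constructed in \cite{sk}.

\section{Statement of the results}\label{sstate}

Let $A$ be a finite-dimensional vector space over a field $F$, or a finite abelian group. Let $z_1,\dots,z_m\in A$, with repetitions and zeros allowed. For $S\subseteq[m]=\{1,\dots,m\}$, let $A_S$ be the subspace, respectively subgroup, generated by the $z_i$ with $i\in S$. We write $S-i$ and $S+i$ for removing and adding an index. Call $S$ \emph{independent} if $z_i\notin A_{S-i}$ for all $i\in S$. The independent sets form a simplicial complex $\Delta$. A symbol such as $t_S$ denotes the product of the $t_i$, $i\in S$, in increasing order. Multidegrees are vectors $\nu\in\N^m$. We put $|\nu|=\sum\nu_i$, and $\one_S$ is the indicator vector of $S$.

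\subsection*{Hyperplane arrangements}
Let $A$ be a vector space, and put
$$\Omega=\Sym(A)\otimes\Lambda(dA),\qquad
\widehat\Xi=F[a_i,t_i\mid i\in[m]]\otimes\Lambda[u_i\mid i\in[m]].$$
The variables $a_i,t_i,u_i$ have multidegree $\one_{\{i\}}$. Let $\widehat T$ be the image and $\widehat K$ the kernel of
$$\psi:\widehat\Xi\to\Omega[s_1,\dots,s_m],\qquad a_i\mapsto z_is_i,\quad t_i\mapsto s_i,\quad u_i\mapsto s_i\,dz_i.$$
Let $\beta$ be the odd $F[a,t]$-linear derivation with $\beta u_i=a_i$. For each circuit (minimal dependent set) $C$, fix a nonzero relation $\sum_{i\in C}c_iz_i=0$. Put $v_i=u_i/t_i$ and $\ell_C=\sum_{i\in C} c_iv_i$. For $x\in\Lambda[v_i\mid i\in C]$, define
$$Q_C(x)=t_C\,\ell_C\,x,\qquad P_C(x)=\beta Q_C(x).$$
The denominators cancel, so these are elements of $\widehat\Xi$ of multidegree $\one_C$. Write $Q_{C,J}=Q_C(v_J)$ and $P_{C,J}=P_C(v_J)$.

When all $z_i$ are nonzero, the ring $T$ of the super reciprocal plane is the image of
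$$\Xi=\widehat\Xi/(a_i-1)\to\Omega[z_1^{-1},\dots,z_m^{-1}],\qquad t_i\mapsto 1/z_i,\quad u_i\mapsto dz_i/z_i.$$
Let $K$ be the kernel of this map.

\begin{theorem}[S.~Kriz \cite{sk}]\label{tkriz}
The ideal $K$ is generated by the images of the $P_{C,J}$, where $C$ is a circuit and $J\subseteq C$.
\end{theorem}

The next two theorems sharpen this, and their proofs do not use it. Put
$$\tau(S)=\Big|\sum_{I\in\Delta,\ I\subseteq S}(-1)^{|I|}\Big|.$$
This is the value at $(0,1)$ of the Tutte polynomial of $(z_i)_{i\in S}$.

\begin{theorem}\label{tbetti}
{\rm(a)} The elements $P_{C,J}$ and $Q_{C,J}$, where $C$ is a circuit and $J\subseteq C-\min C$, minimally generate $\widehat K$.

{\rm(b)} For every $\nu\in\N^m$, with support $S$,
$$\dim_F\Tor_j^{\widehat\Xi}(\widehat T,F)_\nu=
\begin{cases}2^{|S|}\,\tau(S)&\text{if } j=|\nu|-\dim A_S,\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

The commutative counterpart of Theorem \ref{tbetti} is due to Ardila and Boocher \cite{ab}.

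\begin{theorem}\label{tmin}
Suppose all $z_i\ne0$, and let $K^0=K\cap F[t_1,\dots,t_m]$ be the ideal of the ordinary reciprocal plane. Choose a set $\mathcal C$ of circuits such that the $P_{C,\emptyset}$, $C\in\mathcal C$, minimally generate $K^0$. Then the $P_{C,J}$ with $C\in\mathcal C$ and $J\subseteq C-\min C$ minimally generate $K$.
\end{theorem}

\noindent{\bf Example:} For three distinct lines with $z_1+z_2+z_3=0$, the ideal $K$ needs four generators and $\widehat K$ needs eight. Among the eight are
$$u_1t_2t_3+t_1u_2t_3+t_1t_2u_3\quad\text{and}\quad u_1u_2u_3,$$
which become redundant after setting $a_i=1$.

\subsection*{Finite abelian groups}
Let $G$ be a finite abelian group and $A=\Hom(G,S^1)$, written additively. For each $i$, let $L_i$ be a \emph{line} with character $z_i$. By this we mean either $\mathbb C$, or $\mathbb R$ (allowed only if $2z_i=0$), with $G$ acting through $z_i$. Every real representation is a sum of lines. Put
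$$\delta_i=\dim_{\mathbb R}L_i,\qquad V_\nu=\bigoplus_i L_i^{\nu_i},\qquad V_S=\bigoplus_{i\in S}L_i.$$

First let $G$ be a $p$-group, and take all lines complex if $p$ is odd. Write $\cH(V)=\widetilde H^G_*(S^V;\underline{\Fp})$. The ring we want is
$$\cH_G=\bigoplus_{\nu\in\N^m}\cH(V_\nu),$$
with the product induced by the smash product. It is graded-commutative, since linear automorphisms of $V_\nu$ act trivially on $\cH(V_\nu)$: for odd $p$ the relevant unitary groups are connected, and for $p=2$ see \cite[\S1]{hs}. Let $a_i\in\cH(L_i)$ be the class of $S^0\subset S^{L_i}$, and let $t_i\in\cH(L_i)$ be the fundamental class.

For a subgroup $D\le A$ with annihilator $D^\perp\le G$, put $H_D=H^*(G/D^\perp;\Fp)$, and abbreviate $H_{A_S}$ to $H_S$. We omit inflation maps from the notation. If $z_i\in D$, let $x_i\in H_D$ be the Euler class of $L_i$. The group $H^1_D$ is the $p$-torsion subgroup $D[p]$, and for odd $p$ we have $H_D=\Sym(D/pD)\otimes\Lambda(D[p])$. Put $\Lambda_S=\Lambda(A_S[p])\subseteq\Lambda(A[p])$.

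\begin{theorem}\label{tring}
{\rm(a)} Let $p$ be odd. As an $\Fp[a_1,\dots,a_m]$-algebra, $\cH_G$ is generated by elements
$$u_S(\omega)\in\cH(V_S),\qquad S\subseteq[m],\quad\omega\in\Lambda_S,$$
of degree $2|S|-\deg\omega$. The defining relations are linearity in $\omega$, the relation $u_\emptyset(1)=1$, and
\begin{align}
u_S(\omega)\,u_{S'}(\eta)&=u_{S\cap S'}(1)\,u_{S\cup S'}(\omega\eta),\label{r1}\\
\sum_{i:\,c_i\neq0}c_i\,a_i\,u_{S-i}(\omega)&=0.\label{r2}
\end{align}
In \eqref{r2}, $\omega\in\Lambda_S$, and $c\in\Fp^S$ is any vector with $\sum c_iz_i=0$ in $A_S/pA_S$.

{\rm(b)} Let $p$ be any prime. Put $W_\emptyset=\Fp$, and for nonempty $I\in\Delta$ put
$$W_I=\bigcap_{i\in I}H_{I-i}\cdot H_I^{<\delta_i}\subseteq H_I.$$
Then $\cH_G$ is isomorphic to the subring of $\prod_{D\le A}H_D[s_1,\dots,s_m]$ generated by elements $a_i$, $t_i$ and $u_I(w)$, for $I\in\Delta$ and $w\in W_I$, whose $D$-components are
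$$(a_i,t_i)_D=\begin{cases}(x_is_i,\,s_i)&z_i\in D,\\ (s_i,\,0)&z_i\notin D,\end{cases}
\qquad
u_I(w)_D=\begin{cases}ws_I&A_I\subseteq D,\\0&A_I\not\subseteq D.\end{cases}$$
\end{theorem}

Relation \eqref{r2} makes sense because $c_i\ne0$ implies $A_{S-i}=A_S$, by Nakayama's lemma.

\begin{corollary}\label{cor}
Let $p$ be odd. The $\Z$-graded coefficient ring of $\bigwedge_iS^{\infty L_i}\wedge H\underline{\Fp}$ is presented by setting all $a_i=1$ in Theorem \ref{tring}{\rm(a)}. If $G=(\Z/p)^n$, then $\cH_G\cong\widehat T$, so Theorem \ref{tbetti} gives a minimal presentation and all Betti numbers of $\cH_G$.
\end{corollary}

Now let $G$ be any finite abelian group, with arbitrary lines $L_i$, and let $V=V_{[m]}$. For a prime power $q>1$, let $\rk_qS$ be the number of invariant factors of $A_S$ divisible by $q$. Define the polynomial
$$\Pi_q(y)=\sum_{S\subseteq[m]}\Big(\frac{y}{y-1}\Big)^{\rk_qS}\prod_{i\in S}(y^{\delta_i}-1).$$

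\begin{theorem}\label{tint}
If $V$ is orientable, then $\widetilde H^G_j(S^V;\underline\Z)$ is $\Z$ for $j=\dim V$ and is finite otherwise. The number of its cyclic summands of order $p^r$ is the coefficient of $y^j$ in
$$\frac{\Pi_{p^r}(y)-\Pi_{p^{r+1}}(y)}{1+y}.$$
If $V$ is not orientable, then $\widetilde H^G_*(S^V;\underline\Z)$ is an $\mathbb F_2$-vector space with Poincar\'e polynomial $\Pi_2(y)/(1+y)$.
\end{theorem}

\noindent{\bf Example:} Let $A=\Z/p^2\oplus\Z/p$ with $p$ odd, $z_1=(1,0)$ and $z_2=(1,1)$. Then
$$\Pi_p=(1+y+y^2)^2,\qquad \Pi_{p^2}=1+y+y^2+y^3+y^4,\qquad \Pi_{p^3}=y^4.$$
So the integral homology in degrees $0,\dots,4$ is
$$\Z/p^2,\quad \Z/p,\quad \Z/p^2\oplus\Z/p,\quad 0,\quad \Z.$$
For $\omega=pz_1=pz_2\in A[p]$, relation \eqref{r1} gives $u_{\{1\}}(\omega)u_{\{2\}}(\omega)=0$, although $\{1,2\}$ is independent. For $\eta=(0,1)$, the class $u_{\{1,2\}}(\eta)$ is indecomposable. If we add $z_3=pz_1$, then \eqref{r2} gives $a_3t_1=0$.

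\section{The proof of the results on arrangements}\label{salg}

We compare our rings with a monomial ring by taking a generic linear section. Put $F'=F(\lambda_1,\dots,\lambda_m)$, with indeterminates $\lambda_i$, and let $\theta_i=a_i-\lambda_it_i$. For an $F[a,t]$-module $M$, write $\overline M=(M\otimes F')/(\theta_1,\dots,\theta_m)$. Put
$$h(\nu)=\sum_{I\in\Delta}\ \prod_{i\in I}2\nu_i.$$
The first lemma also applies when $A$ is a $p$-group and $F=\Fp$.

\begin{lemma}\label{lupper}
Let $M$ be an $\N^m$-graded $F[a,t]$-module with finite-dimensional components. Suppose that $\dim\overline M_\nu\le2^{|\supp\nu|}$ for all $\nu$, and that $\overline M_\nu=0$ if $\supp\nu\notin\Delta$. Then $\dim M_\nu\le h(\nu)$. If equality holds for all $\nu$, then $\theta_1,\dots,\theta_m$ is a regular sequence on $M\otimes F'$.
\end{lemma}

\begin{proof}
For a graded $F'[a,t]$-module $N$ we have
$$\dim N_\nu\le\dim N_{\nu-\one_{\{i\}}}+\dim(N/\theta_iN)_\nu,$$
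with equality for all $\nu$ exactly when $\theta_i$ acts injectively. Iterating gives $\dim M_\nu\le\sum_{\nu'\le\nu}\dim\overline M_{\nu'}$, with equality for all $\nu$ exactly when the sequence is regular. There are $\prod_{i\in I}\nu_i$ vectors $\nu'\le\nu$ with support $I$.
\end{proof}

In the rest of this section, $A$ is a vector space. The next lemma is a deletion-contraction argument of the kind used in superspace by Rhoades, Tewari and Wilson \cite{rtw}.

\begin{lemma}\label{llower}
We have $\dim\widehat T_\nu\ge h(\nu)$.
\end{lemma}

\begin{proof}
For a finite list $\mathcal B$ of vectors, let $N(\mathcal B)\subseteq\Omega$ be the product of the spaces $\langle1,z,dz\rangle$, $z\in\mathcal B$. If $\mathcal B$ contains each $z_i$ exactly $\nu_i$ times, then $\widehat T_\nu\cong N(\mathcal B)$. It therefore suffices to show that $\dim N(\mathcal B)\ge\sum2^{|I|}$, summed over the independent sublists $I$ of $\mathcal B$.

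This is clear if all entries are zero. Otherwise, delete a nonzero entry $z$ to obtain $\mathcal B'$, and let $\mathcal B''$ be the image of $\mathcal B'$ in $A/\langle z\rangle$. Choose $f_j\in N(\mathcal B')$ whose images in $\Omega/(z,dz)$ form a basis of $N(\mathcal B'')$. The elements $f_j$ and $dz\,f_j$ of $N(\mathcal B)$ are linearly independent modulo $z\Omega$, while $zN(\mathcal B')\subseteq N(\mathcal B)\cap z\Omega$. Hence
$$\dim N(\mathcal B)\ge\dim N(\mathcal B')+2\dim N(\mathcal B''),$$
and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tbetti}]
We have $\psi(Q_{C,J})=s_C\,d(\sum c_iz_i)\,dz_J=0$. Also $\psi\beta=\iota\psi$, where $\iota$ is the contraction $dz\mapsto z$, so $\psi(P_{C,J})=0$. Let $M$ be the quotient of $\widehat\Xi$ by the elements listed in (a). It surjects onto $\widehat T$. Since $P_C(x)$ and $Q_C(x)$ depend only on $x$ modulo $\ell_C$, they vanish in $M$ for all $x$.

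Modulo the $\theta_i$, the ring $\widehat\Xi\otimes F'$ becomes $R=\bigotimes_iR_i$, where $R_i=F'[t_i]\otimes\Lambda[u_i]$. There $\beta v_i=\lambda_i$, so
$$P_C(x)+Q_C(\beta x)=\Big(\sum c_i\lambda_i\Big)\,t_C\,x.$$
Thus the relations belonging to $C$ span all of $R_{\one_C}$. With $\fm_i=(t_i,u_i)$, we get
\begin{equation}\label{gamma}
\overline M=\Gamma:=R\Big/\sum_C\prod_{i\in C}\fm_i.
\end{equation}
By Lemmas \ref{lupper} and \ref{llower}, $M=\widehat T$, its Hilbert function is $h$, and the $\theta_i$ form a regular sequence on $\widehat T\otimes F'$. Consequently $\Tor^{\widehat\Xi}(\widehat T,F)\otimes F'\cong\Tor^R(\Gamma,F')$.

We compute the right side as in Hochster's formula. The minimal resolution $N_i$ of $F'$ over $R_i$ is linear, with two generators in each positive homological degree. Its component of internal degree $k>0$ is exact. The top term $U_{i,k}$ of this component has dimension $2$ and homological degree $k$, and all other terms lie in $\fm_iN_i$. So the component is the direct sum of the complex $U_{i,k}\xrightarrow{\cong}\partial U_{i,k}$ and an exact complex $Z_{i,k}\subseteq\fm_iN_i$.

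The multidegree $\nu$ part of $\Gamma\otimes_R\bigotimes_iN_i$ is the quotient of $\bigotimes_{i\in S}(N_i)_{\nu_i}$ by those tensors for which the set of factors lying in $\fm_iN_i$ is dependent. Every summand containing a factor $Z_{i,\nu_i}$ is exact. The remaining summand is $\bigotimes_{i\in S}U_{i,\nu_i}$ tensored with the augmented cochain complex of $\Delta|_S$, where a face $I$ has homological degree $|\nu|-|I|$. The reduced cohomology of a matroid complex is concentrated in its top degree \cite{bj}. Here that means $|I|=\dim A_S$, and its dimension is $\tau(S)$. This proves (b).

For a circuit, $\tau(C)=1$. So $\widehat K$ needs $2^{|C|}$ generators of multidegree $\one_C$, which is the number listed in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmin}]
The $\psi(a_i)$ are not zero divisors, so the multidegree zero part of $\widehat T[a_1^{-1},\dots,a_m^{-1}]$ is $T$. Equivalently, $T=\widehat T/(a_i-1)$. For $j\in C$, applying $\beta$ to $u_jQ_C(x)=-t_jQ_C(v_jx)$ gives
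$$a_jQ_C(x)=u_jP_C(x)-t_jP_C(v_jx).$$
Hence the $P_{C,J}$ generate $K$, which recovers Theorem \ref{tkriz}. In particular, the $P_{C,\emptyset}$ generate $K^0$.

As in Terao's decomposition \cite{te}, assign to a monomial of $\Xi$ the pair $(k,X)$, where $k$ is its total degree and $X$ is the span of the $z_i$ whose indices occur in it. Each $P_{C,J}$ is homogeneous of type $(|C|-1,A_C)$. Let $\fm$ denote the augmentation ideal of $\Xi$ or of $F[t]$, as appropriate. Then $K/\fm K$ and $K^0/\fm K^0$ are concentrated in the types $(\dim X,X)$, which we indicate by a subscript $X$.

The indices of a monomial of such a type are distinct and give a basis of $X$. So the $F[t]$-algebra map $\phi:\Xi\to F[t]\otimes\Lambda(dA)$ with $u_i\mapsto t_i\otimes dz_i$ restricts to an isomorphism
$$\Xi_X\cong F[t]_X\otimes\Lambda(dX).$$
Since $\phi(\ell_C)=0$, we have $\phi(P_{C,J})=P_{C,\emptyset}\otimes dz_J$.

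The space $K_X$ is spanned by the products $\mu P_{C,J}$, where $A_C\subseteq X$ and $\mu$ is a monomial whose indices are distinct and form a set $I$ giving a basis of $X/A_C$. For fixed $C$ and $I$, their images span $t_IP_{C,\emptyset}\otimes\Lambda(dX)$. The products with $I\neq\emptyset$ span $(\fm K)_X$. Therefore
$$(K/\fm K)_X\cong(K^0/\fm K^0)_X\otimes\Lambda(dX).$$
Finally, the $dz_J$ with $J\subseteq C-\min C$ form a basis of $\Lambda(dA_C)$.
\end{proof}

\section{The proof of the integral formula}\label{sadd}

For a finite based $G$-CW complex $X$, the groups $\widetilde H^G_*(X;\underline k)$ are the homology of the complex $\widetilde C_*(X;k)^G$ of invariant cellular chains. This complex is free on the orbit sums of cells. Let $E^r_G(X)$ be the $r$th page of its mod $p$ Bockstein spectral sequence.

We use the following standard fact about a cofiber sequence. If its $E^{r-1}$-pages form a short exact sequence (no condition when $r=1$), then its $E^r$-pages form a long exact sequence. This is short exact as soon as the dimensions add up, or the second map is onto.

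Our induction deletes a line and restricts to its kernel. Such inductions are used for orbit spaces of spheres by Swartz \cite{sw} and Hughes \cite{hu}, and for $(\Z/2)^n$ in \cite{hs}. Here we delete a character of maximal order and follow all Bockstein pages.

\begin{lemma}\label{ldet}
Each $g\in G$ acts on $\widetilde C_*(S^V;\Z)$ by a map which is $G$-chain homotopic to multiplication by $\det(g|V)=\pm1$.
\end{lemma}

\begin{proof}
By taking tensor products, it suffices to treat a line. On a complex line, $g$ is equivariantly homotopic to the identity. If $g$ acts by $-1$ on a real line $L_i$, the complex is $\Z[G/\ker z_i]\to\Z$, and $1\mapsto1+g$ is a homotopy between $g$ and $-1$.
\end{proof}

Until the proof of Theorem \ref{tint}, let $G$ be a $p$-group. Call $I$ \emph{$r$-independent} if $\rk_{p^r}I=|I|$. Equivalently, all coefficients of all integer relations among the $z_i$, $i\in I$, are divisible by $p^r$. In particular, $1$-independent means independent.

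For independent $I$, put
$$\TT_I=\Big(\prod_{i\in I}S(L_i)\Big)\Big/G,$$
where $S(L_i)$ is the unit sphere. This compact abelian Lie group is connected, because the characters of the real lines in $I$ are linearly independent over $\mathbb F_2$. So it is a torus, with total Betti number $\prod_{i\in I}\delta_i$.

\begin{lemma}\label{lindep}
If $I$ is $r$-independent, then $\dim E^s_G(S^{V_I})=\prod_{i\in I}(1+\delta_i)$ for $1\le s\le r$.
\end{lemma}

\begin{proof}
The stratum $O_J=\prod_{i\in J}(L_i\smallsetminus0)$, for $J\subseteq I$, has isotropy group $A_J^\perp$. Let $J\subsetneq J'$. In the boundary of an orbit sum of cells of $O_{J'}$, the coefficient of a cell of $O_J$ is divisible by $[A_J^\perp:A_{J'}^\perp]=[A_{J'}:A_J]$, hence by $p^r$. Modulo $p^r$, the invariant chain complex is thus the direct sum of the Borel--Moore chain complexes of the spaces $O_J/G\cong\mathbb R^J\times\TT_J$. Its homology is free over $\Z/p^r$, of rank $\sum_J\prod_{i\in J}\delta_i$. Freeness implies $E^1=\dots=E^r$.
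\end{proof}

Suppose $z_e$ has maximal order $p^k>1$ among the $z_i$. Put $G'=\ker z_e$ and $V'=V_{[m]-e}$. For $I\subseteq[m]-e$, consider the cofiber sequence
\begin{equation}\label{cof}
S^{V_I}\xrightarrow{\ a_e\ }S^{V_{I+e}}\longrightarrow Y_I=\Sigma S(L_e)_+\wedge S^{V_I}.
\end{equation}
An element of maximal order generates a direct summand. So for $S\subseteq[m]-e$ and $r\le k$,
\begin{equation}\label{rank}
\rk_{p^r}(S+e)=1+\rk'_{p^r}S,
\end{equation}
where $\rk'$ refers to the restrictions of the characters to $G'$.

In the next two statements, we assume that \emph{either $r=1$ or all lines are complex}. In the second case $a_i$ and $t_i$ are integral classes, so in both cases they act on $E^r$. Square brackets denote upward shifts of degree.

\begin{lemma}\label{lwang}
If $L_e$ is real, then $E^r_G(Y_I)=E^r_{G'}(S^{V_I})[1]$. If $L_e$ is complex, there is an exact sequence
$$0\to E^r_{G'}(S^{V_I})[1]\to E^r_G(Y_I)\to E^r_{G'}(S^{V_I})[2]\to0.$$
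Both are compatible with multiplication by $a_i$ and $t_i$ for $i\notin I+e$.
\end{lemma}

\begin{proof}
In the real case, $S(L_e)=G/G'$. In the complex case, the maps come from the cofiber sequence $G/G'_+\to S(L_e)_+\to\Sigma G/G'_+$, which gives the compatibility. On $E^1$, the connecting map is $g-1$ for a generator $g$ of $G/G'$. It vanishes mod $p$ by Lemma \ref{ldet}.

For $r>1$, it suffices to show that the dimensions add up on every page. Replacing $G$ by its image in $GL(V)$ does not change the invariant chains. After this replacement, maximality of the order of $z_e$ gives $G=G'\times C$, where $z_e$ embeds $C$ in $S^1$. As $V_I$ is complex, the action of $C$ on it extends to an action of $S^1$ commuting with $G$. The map $(w,v)\mapsto(w,w^{-1}v)$ identifies $S(L_e)_+\wedge S^{V_I}$ with the external smash product of the $C$-space $S^1_+$ and the $G'$-space $S^{V_I}$. So the integral homology of $Y_I$ consists of two shifted copies of $\widetilde H^{G'}_*(S^{V_I};\underline\Z)$.
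\end{proof}

\begin{proposition}\label{ppages}
{\rm(i)} The Poincar\'e polynomial of $E^r_G(S^V)$ is $\Pi_{p^r}$.

{\rm(ii)} The space $E^r_G(S^V)$ is spanned by the subspaces $\mu\cdot E^r_G(S^{V_I})$, where $I$ is $r$-independent and $\mu$ is a product of one of $a_i,t_i$ for each $i\notin I$.

{\rm(iii)} If $r\le k$, then \eqref{cof} for $I=[m]-e$ is short exact on $E^r$.
\end{proposition}

\begin{proof}
If all $z_i$ vanish, the claims are immediate. Otherwise, we use induction on $m$, for all $G$ at once, and for fixed $m$, induction on $r$. Write $Y=Y_{[m]-e}$.

Let $r\le k$. By (iii) for $r-1$, the $E^r$-pages of $S^{V'}\to S^V\to Y$ form a long exact sequence. Apply (ii) for $(G',V')$ to the terms $E^r_{G'}(S^{V'})$ in Lemma \ref{lwang}. It follows that $E^r_G(Y)$ is spanned by the subspaces $\mu\cdot E^r_G(Y_I)$, where $I\subseteq[m]-e$ is $r$-independent for $G'$.

For such an $I$, the set $I+e$ is $r$-independent for $G$ by \eqref{rank}. Put $N=\prod_{i\in I}(1+\delta_i)$. By Lemmas \ref{lindep} and \ref{lwang}, the three terms of \eqref{cof} have dimensions
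$$N,\qquad(1+\delta_e)N,\qquad\delta_eN$$
on each page up to the $r$th. Hence $E^r_G(S^{V_{I+e}})\to E^r_G(Y_I)$ is onto. So the subspaces $\mu\cdot E^r_G(S^{V_{I+e}})$ of $E^r_G(S^V)$ together surject onto $E^r_G(Y)$, which proves (iii). The kernel is $a_eE^r_G(S^{V'})$, so (ii) follows by induction. So does (i), since \eqref{rank} gives
$$\Pi_{p^r}^{G,V}=\Pi_{p^r}^{G,V'}+(y+\dots+y^{\delta_e})\,\Pi_{p^r}^{G',V'}.$$

Let $r>k$, so that all lines are complex and $\Pi_{p^r}=y^{\dim V}$. We must show that $E^r_G(S^V)$ is spanned by $t_{[m]}$. This class generates the top integral homology group $\Z$, so it is nonzero on all pages. It thus suffices to prove $\dim E^{k+1}_G(S^V)=1$. By (iii) for $r=k$, there is a long exact sequence on $E^{k+1}$. By induction, $E^{k+1}_G(S^{V'})$ is spanned by the nonzero class $t_{[m]-e}$, and $\dim E^{k+1}_G(Y)=2$. The integral class $a_et_{[m]-e}$ is killed by $p^k$, because $\widetilde H_0^G(S^{L_e};\underline\Z)=\Z/p^k$. So it vanishes on $E^{k+1}$, and the dimension is $2-1=1$.
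\end{proof}

\begin{proof}[Proof of Theorem \ref{tint}]
Write $G=G_p\times G''$, with $G_p$ the Sylow $p$-subgroup. Localized at $p$, the $G$-homology is the $G''$-invariant part of the $G_p$-homology. If $V$ is orientable or $p=2$, then $G''$ acts trivially by Lemma \ref{ldet}, so we may replace $G$ by $G_p$.

If $V$ is not orientable, some $g$ acts on $\widetilde H_*^G(S^V;\underline\Z)$ both as $1$ and as $-1$. So this group is killed by $2$, and the claim follows from Proposition \ref{ppages}(i) with $p=2$, $r=1$.

Let $V$ be orientable and $G$ a $p$-group. A summand $\Z/p^r$ in degree $j$ contributes $y^j+y^{j+1}$ to the pages $E^1,\dots,E^r$, and nothing afterwards. So it suffices to show that $E^r_G(S^V)$ has Poincar\'e polynomial $\Pi_{p^r}$ for all $r$. For odd $p$, real lines are trivial and only shift degrees. Proposition \ref{ppages} therefore leaves only the case $p=2$, $r\ge2$.

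Write $V=V_{\mathbb C}\oplus U$, where $U$ is the sum of the real lines. It is orientable. For $r\geq2$, the number $\rk_{2^r}S$ depends only on $2A_S$, so $\Pi_{2^r}^{G,V}=y^{\dim U}\Pi_{2^r}^{G,V_{\mathbb C}}$. It remains to show that multiplication by the integral fundamental class of $S^U$,
\begin{equation}\label{tu}
E^2_G(S^{V_{\mathbb C}})\to E^2_G(S^V),
\end{equation}
is an isomorphism, since it then is one on all later pages.

Suppose first that all $2z_i=0$. We claim that $\dim E^2_G(S^V)=1$ for every orientable representation of this kind. Split it into real lines, and suppose $L_e$ is nontrivial. Then $V'$ is not orientable, so $E^2_G(S^{V'})=0$. The long exact sequence on $E^2$ gives $E^2_G(S^V)\cong E^2_{G'}(S^{V'})[1]$. As $V'$ is orientable over $G'$, the claim follows by induction. So both sides of \eqref{tu} are spanned by their fundamental classes.

Otherwise, a line $L_e$ whose character has maximal order is complex. The sequences of Lemma \ref{lwang} and Proposition \ref{ppages}(iii) are short exact on $E^1$, both for $V_{\mathbb C}$ and for $V$. They give long exact sequences on $E^2$, compatible with \eqref{tu}. Induction on $m$ and two applications of the five lemma finish the proof.
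\end{proof}

\section{The proof of the main result}\label{sring}

Let $G$ and the $L_i$ be as in Theorem \ref{tring}. We use two known tools: the splitting of mod $p$ homology by isotropy groups (see \cite{sk2}), and modular fixed points (see \cite{bg}).

All proper transfers in $\underline{\Fp}$ vanish. So, for $V=V_\nu$, there is a natural splitting
$$\cH(V)=\bigoplus_{D\le A}\cH^D(V),$$
where $\cH^D$ is computed from the cells with isotropy group $D^\perp$. Thus $\cH^D(V)$ is the Borel--Moore homology of $V_{(D)}/G$, where $V_{(D)}$ is the open subset of $V^{D^\perp}$ on which $G/D^\perp$ acts freely. The isotropy group of a product of cells is the intersection of their isotropy groups, so
$$\cH^D\cdot\cH^{D'}\subseteq\cH^{D+D'}.$$
We have $a_i\in\cH^{0}$ and $t_i\in\cH^{\langle z_i\rangle}$.

It follows that the projection onto
$$\bigoplus_{D'\le D}\cH^{D'}(V)=\widetilde H^{G/D^\perp}_*\big(S^{V^{D^\perp}};\underline{\Fp}\big)$$
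is multiplicative. Compose it with the map to the Borel theory of $G/D^\perp$ and with the Thom isomorphism. This gives a ring homomorphism
$$\Psi_D:\cH_G\to H_D.$$
It sends $(a_i,t_i)$ to $(x_i,1)$ if $z_i\in D$, and to $(1,0)$ otherwise. If $A_{\supp\nu}\subseteq D\subseteq D'$, then on $\cH(V_\nu)$ the map $\Psi_{D'}$ is the inflation of $\Psi_D$.

\begin{lemma}\label{lpd}
The composite $\cH^D(V)\xrightarrow{\Psi_D}H_D\to H^*(V_{(D)}/G;\Fp)$ is an isomorphism. In particular, $\Psi_D$ is injective on $\cH^D(V)$.
\end{lemma}

\begin{proof}
We may replace $G$ by $G/D^\perp$ and $V$ by $V^{D^\perp}$. Consider the collapse map from $S^V$ to the one-point compactification of $V_{(D)}$. In Bredon homology, it is the projection onto $\cH^D(V)$. In the Borel theory, equivariant Poincar\'e duality identifies it with the restriction $H^*_G(V)\to H^*_G(V_{(D)})$. The map between the two theories is an isomorphism on the target, which is a finite complex with free action away from the base point.
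\end{proof}

\begin{lemma}\label{lw}
For $I\in\Delta$, the map $\Psi_{A_I}$ takes $\cH^{A_I}(V_I)$ isomorphically onto $W_I$. If $p$ is odd, then $W_I=\Lambda_I$.
\end{lemma}

\begin{proof}
Let $W'_I$ be the image. The ring $H_I$ is free over its polynomial subring $\Sym(A_I/pA_I)$ generated by first Chern classes. The Chern classes of the $z_i$, $i\in I$, are polynomial generators of this subring, and each of them is $x_i$ or $x_i^2$. So the $x_i$, $i\in I$, form a regular sequence in $H_I$.

Let $\nu$ have support $I$. By independence, the points of $V_\nu$ with isotropy group $A_I^\perp$ form the set $\prod_{i\in I}(L_i^{\nu_i}\smallsetminus0)$. By the Gysin sequence, its orbit space has cohomology $H_I/(x_i^{\nu_i}\mid i\in I)$. For $\nu=\one_I$, Lemma \ref{lpd} says that $W'_I$ maps isomorphically to $H_I/(x_i\mid i\in I)=H^*(\TT_I)$. Hence
\begin{equation}\label{free}
H_I=\Fp[x_i\mid i\in I]\otimes W'_I.
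\end{equation}
For any $\nu$ with support $I$, we then have
\begin{equation}\label{box}
\Psi_{A_I}\big(\cH^{A_I}(V_\nu)\big)=\bigoplus_{0\le b_i<\nu_i}x^bW'_I.
\end{equation}
Indeed, multiplying $\cH^{A_I}(V_I)$ by monomials in the $a_i,t_i$ gives the inclusion $\supseteq$, and the dimensions agree by Lemma \ref{lpd}.

Fix $i\in I$, and put $M_i=\Fp[x_j\mid j\in I-i]\cdot W'_I$. We claim that
\begin{equation}\label{mi}
M_i=H_{I-i}\cdot H_I^{<\delta_i}.
\end{equation}
Taking $\nu=\one_I+\one_{I-i}$ in \eqref{box} shows that $W'_{I-i}W'_I\subseteq M_i$. By \eqref{free} for $I-i$, it follows that $M_i$ is an $H_{I-i}$-submodule of $H_I$. It contains $H_I^{<\delta_i}$ by \eqref{free}, since $x_i$ has degree $\delta_i$. This gives the inclusion $\supseteq$.

For the other inclusion, by Nakayama's lemma over $\Fp[x_j\mid j\in I-i]$, it suffices to show that the right side of \eqref{mi} surjects onto $H^*(\TT_I)$. Its image is $H^*(\TT_{I-i})\cdot H^{<\delta_i}(\TT_I)$. The kernel of the surjection of tori $\TT_I\to\TT_{I-i}$ is $S(L_i)/A_{I-i}^\perp$. This is a circle if $\delta_i=2$. If $\delta_i=1$, it is a point, because $z_i\notin A_{I-i}$. In both cases the image is all of $H^*(\TT_I)$, which proves \eqref{mi}.

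Now $W_I=\bigcap_iM_i=W'_I$ by \eqref{free}. For odd $p$, the space $A_{I-i}[p]$ is a hyperplane in $A_I[p]$, so $\Lambda_I=\Lambda_{I-i}\cdot\Lambda_I^{\le1}$ for all $i\in I$. Thus $\Lambda_I\subseteq W_I$, and both spaces have dimension $2^{|I|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tring}]
For $I\in\Delta$ and $w\in W_I$, let $u_I(w)\in\cH^{A_I}(V_I)$ be the preimage of $w$. The isotropy strata of $V_I$ are the $O_J$, $J\subseteq I$, so
$$\cH(V_I)=\bigoplus_{J\subseteq I}a_{I\smallsetminus J}\,u_J(W_J).$$
Apply Proposition \ref{ppages}(ii), with $r=1$, to the list in which $L_i$ occurs $\nu_i$ times. An independent sublist has no repetitions. So the $a_i$, $t_i$ and $u_I(w)$ generate $\cH_G$.

Map $\xi\in\cH(V_\nu)$ to $(\Psi_D(\xi)s^\nu)_D$. This is a ring homomorphism, and it takes the stated values on the generators. If $\xi\ne0$, choose a minimal $D$ for which the component $\xi^D$ is nonzero. Then $\Psi_D(\xi)=\Psi_D(\xi^D)\neq0$ by Lemma \ref{lpd}. This proves (b).

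Let $p$ be odd. For any $S$, choose an independent $I\subseteq S$ with $A_I=A_S$, and put $u_S(\omega)=t_{S\smallsetminus I}u_I(\omega)$. This is the unique element of $\cH^{A_S}(V_S)$ which $\Psi_{A_S}$ sends to $\omega$. The two sides of \eqref{r1} lie in $\cH^{A_{S\cup S'}}(V_S\oplus V_{S'})$, and $\Psi_{A_{S\cup S'}}$ sends both to $\omega\eta$. The left side of \eqref{r2} lies in $\cH^{A_S}(V_S)$, and $\Psi_{A_S}$ sends it to $(\sum c_ix_i)\omega=0$. By Lemma \ref{lpd}, both relations hold. So the algebra $B$ defined by the presentation in (a) surjects onto $\cH_G$.

In $B$, relation \eqref{r1} shows that $t_i=u_{\{i\}}(1)$ is central, and that $t_iu_S(\omega)=u_{S+i}(\omega)$ for $i\notin S$. It also shows that $B$ is spanned over $\Fp[a]$ by the elements $t^{\nu-\one_S}u_S(\omega)$ with $S=\supp\nu$. Hence $\dim\overline B_\nu\le\dim\Lambda_S\le2^{|S|}$. If $S$ is dependent, there is a nonzero $c$ as in \eqref{r2}, and in $\overline B$ that relation reads
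$$\Big(\sum c_i\lambda_i\Big)u_S(\omega)=0.$$
So $\overline B_\nu=0$ in this case, and Lemma \ref{lupper} gives $\dim B_\nu\le h(\nu)$. On the other hand, setting $y=1$ in Proposition \ref{ppages}(i) for $r=1$ gives $\dim\cH(V_\nu)=h(\nu)$. Therefore $B\cong\cH_G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The coefficient ring in question is the colimit of the $\cH(V_\nu)$ along the $a_i$, which is $\cH_G/(a_i-1)$. If $G=(\Z/p)^n$, then $H_A=\Omega$, and $\xi\mapsto\Psi_A(\xi)s^\nu$ maps $\cH_G$ onto $\widehat T$. Both rings have Hilbert function $h$. (This identification also follows from \cite[\S3]{h}.)
\end{proof}

\section{The geometric interpretation}\label{sgeom}

Let $A$ be a vector space of dimension $n$, spanned by nonzero vectors $z_i$. For $S\subseteq[m]$, consider
\begin{equation}\label{chart}
\widehat T\big/(t_i-1,\ a_j-1\mid i\in S,\ j\notin S).
\end{equation}
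As in the proof of Theorem \ref{tmin}, this is the ring generated by $z_i,dz_i$ for $i\in S$ and by $1/z_j,dz_j/z_j$ for $j\notin S$. When $S$ runs through the flats, these rings are affine charts of the super compactification constructed in \cite{sk}, so $\widehat T$ is a multihomogeneous coordinate ring of that superscheme. For the arrangement of all hyperplanes over $\Fp$, with $p$ odd, they are the localized twisted cohomology rings of \cite{bg}. Theorem \ref{tbetti} presents all of them.

\begin{corollary}
The ring $\widehat T$ is a Cohen--Macaulay $F[a,t]$-module of dimension $m+n$. Each ring \eqref{chart}, and in particular $T$, is a Cohen--Macaulay module over the polynomial ring on its even generators.
\end{corollary}

\begin{proof}
As an $F'[t]$-module, the ring $\Gamma$ of \eqref{gamma} is the direct sum, over $J\in\Delta$, of $u_J$ times the Stanley--Reisner ring of $\{I\mid I\cup J\in\Delta\}$. Each of these is a matroid complex of rank $n$, so it is shellable \cite{bj}, and its ring is Cohen--Macaulay of dimension $n$. Since $\Gamma$ is the quotient of $\widehat T\otimes F'$ by a regular sequence of length $m$, the first claim follows. Inverting $t_i$ for $i\in S$ and $a_j$ for $j\notin S$ turns $\widehat T$ into a Laurent polynomial ring over \eqref{chart}, which gives the second.
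\end{proof}

\end{document}
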